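# Ladner's theorem over the real numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $\mathrm P_{\mathbb R}\ne\mathrm{NP}_{\mathbb R}$ in the Blum–Shub–Smale model with unrestricted real constants, then some problem in $\mathrm{NP}_{\mathbb R}$ is neither in $\mathrm P_{\mathbb R}$ nor $\mathrm{NP}_{\mathbb R}$-complete. This question dates from the 1990s. The main step is the unconditional identity $\mathrm P_{\mathbb R}/\mathrm{const}=\mathrm P_{\mathbb R}$, left open by Chapuis and Koiran. We deduce that $\mathrm P_{\mathbb R}\neq\mathrm{NP}_{\mathbb R}$ implies $\mathrm P\ne\mathrm{NP}$ over every real closed field. We also prove Ladner's density theorem over $\mathbb R$.

## 1. Introduction

Ladner [11] proved that if $\mathrm P\ne\mathrm{NP}$, then NP contains *intermediate* problems, which are neither in P nor NP-complete. His proof diagonalizes against a list of all polynomial-time machines. A Blum–Shub–Smale (BSS) machine [3, 4] may contain arbitrary real constants, so over $\mathbb R$ there is no such list.

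### Previous results

Michaux [15] introduced the class that isolates the difficulty. A problem is in $\mathrm P_{\mathbb R}/\mathrm{const}$ if there is a polynomial-time program with $k$ slots for constants such that, for every $n$, some choice of constants makes it correct on all inputs of size at most $n$.

The best previous results known to me are the following.

- Michaux [15] proved that $\mathrm P_{\mathbb R}=\mathrm{NP}_{\mathbb R}$ passes upward to real closed extensions of $\mathbb R$.
- Malajovich and Meer [12] proved Ladner's theorem over $\mathbb C$.
- Ben-David, Meer and Michaux [2] obtained intermediate problems over $\mathbb R$ under the non-uniform hypothesis $\mathrm{NP}_{\mathbb R}\not\subseteq\mathrm P_{\mathbb R}/\mathrm{poly}$. They also showed how quantifier elimination makes Ladner's argument work when $\mathrm P/\mathrm{const}=\mathrm P$.
- Chapuis and Koiran [6] proved $\mathrm{PAR}_{\mathbb R}/\mathrm{const}=\mathrm{PAR}_{\mathbb R}$ for parallel polynomial time. For the reals without multiplication they proved $\mathrm P/\mathrm{const}=\mathrm P$ and Ladner's theorem. They left both open for the real field, and also asked whether P versus NP has the same answer in all real closed fields.
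- Meer [13] proved Ladner's theorem for real machines with restricted use of constants.

In 2025, Meer and Wurm [14, §4] recorded that the problem over $\mathbb R$ was still open.

### New results

**Theorem 1.** Let $M$ be a program with $k$ slots for constants, let $L\subseteq\mathbb R^*$, and let $t:\mathbb N\to\mathbb N$. Suppose that for every $n$ there is $c\in\mathbb R^k$ such that $M_c$ decides membership in $L$ of every $x$ with $|x|\le n$ within $t(|x|)$ steps. Then a single machine decides $L$ in time $(t(n)+n)^{O(1)}$. In particular,
$$\mathrm P_{\mathbb R}/\mathrm{const}=\mathrm P_{\mathbb R}.$$

Let $F$ be the $\mathrm{NP}_{\mathbb R}$-complete problem of deciding whether a multivariate polynomial of degree at most four has a real zero. Write $\le_T$ and $\le_m$ for polynomial-time Turing and many-one reducibility. Reductions may use arbitrary constants.

**Theorem 2 (Ladner's theorem over $\mathbb R$).** Suppose $\mathrm P_{\mathbb R}\ne\mathrm{NP}_{\mathbb R}$. There is a partition of $\mathbb N$ into finite intervals $I_1,I_2,\dots$ with two properties.

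1. A Turing machine finds the index $j$ with $n\in I_j$ in time polynomial in $n$.
2. The problems $L_X=\{x\in F:|x|\in\bigcup_{j\in X}I_j\}$, for $X\subseteq\mathbb N$, satisfy
$$L_X\le_T L_Y\iff X\setminus Y\text{ is finite}.$$

In particular, $L_{2\mathbb N}$ is in $\mathrm{NP}_{\mathbb R}$, with a verifier using only the constants $0,1$. It is neither in $\mathrm P_{\mathbb R}$ nor $\mathrm{NP}_{\mathbb R}$-hard under Turing reductions. The same verifier defines an intermediate problem over every real closed field.

An element $\alpha$ of an ordered field *realizes* a real number $\xi$ if $q<\alpha<q'$ for all rationals $q<\xi<q'$.

**Theorem 3 (transfer).** The following are equivalent.

1. $\mathrm P_K=\mathrm{NP}_K$ for some real closed field $K$.
2. $\mathrm P_{\mathbb R}=\mathrm{NP}_{\mathbb R}$.
3. $\mathrm P_K=\mathrm{NP}_K$ for every real closed field $K$ in which all computable reals are realized.

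Thus P versus NP has the same answer over the computable reals, over $\mathbb R$, and over all real closed extensions of either. I do not prove that a collapse over $\mathbb R$ descends to the real algebraic numbers. Section 7 shows that a relativizing proof of that implication would itself prove $\mathrm P_{\mathbb R}\ne\mathrm{NP}_{\mathbb R}$.

A problem is *decidable in bounded time* if some machine decides it in time bounded by a function of the input size. This covers all of $\mathrm{NP}_{\mathbb R}$.

**Theorem 4 (density).** Let $\le$ be $\le_T$ or $\le_m$. Let $A,B\subseteq\mathbb R^*$ be decidable in bounded time, with $B\ne\emptyset,\mathbb R^*$. Suppose $B\le A$ and $A\not\le B$. Then there are problems $C_X$, for $X\subseteq\mathbb N$, such that $B\le C_X\le A$, and $C_X\le C_Y$ if and only if $X\setminus Y$ is finite.

### Method and credits

The starting point is the real Kolmogorov complexity of Ziegler and Koolen [18], who build on Montaña and Pardo [16]. They show that, for a machine that only has to *decide*, the information in a tuple of reals is its transcendence degree. One stores a transcendence basis, and the rest is discrete data. They also exploit the fact that a finite computation survives small perturbations of a transcendental number.

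We apply this to the constants in Theorem 1. Lemmas 5 and 6 replace them by $d$ free coordinates, where $d$ plays the role of the transcendence degree. At each input size these coordinates may be perturbed, so they carry only finitely many bits. The simulation in Lemma 6 is a version with parameters of the standard elimination of algebraic constants [3, 6].

The number of bits needed may far exceed the available running time. The new ingredient, Lemma 7, lets a machine use these bits long before it has had time to read them. Its alternating blocks of digits resemble Erdős's decomposition of a real into two Liouville numbers [7].

The deduction of Theorem 2 from Theorem 1 follows [2, 11]. Theorem 4 has a separate, non-effective proof by Baire category.

## 2. Conventions and standard facts

Let $\mathbb N=\{1,2,\dots\}$. For a real closed field $K$, put $K^*=\bigcup_{n\ge1}K^n$, and write $|x|=n$ for $x\in K^n$. The sets $L\cap K^n$ are the *slices* of a problem $L$. For $D\subseteq\mathbb N$, put $L|D=\{x\in L:|x|\in D\}$.

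A *program* $M$ is a finite BSS program with field operations, order tests, the constants $0,1$, and finitely many slots for further constants. We set $y/0=0$. Filling the slots with $c\in K^k$ gives a *machine* $M_c$.

A program is *clocked* if it comes with a nondecreasing polynomial that bounds its running time and the sizes of its queries and outputs, for all constants and oracles. By attaching step counters we obtain an effective list of clocked programs that captures all polynomial-time machines.

A *formula* is a first-order formula of ordered fields. It is *pure* if it has no parameters. We use the following facts; see [5] for the first two and [3, 4] for the others.

**(F1)** Real closed fields have effective quantifier elimination. A pure sentence has the same truth value in all of them, and this value is computable. Any fixed formula can be evaluated in constant time by a machine whose constants are the formula's parameters.

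**(F2)** A semialgebraic set is a finite union of cells, each semialgebraically homeomorphic to a cube $(0,1)^e$. If the set has a pure definition, the cells and homeomorphisms can be chosen to have pure definitions. Dimension is invariant under semialgebraic bijections, and the dimension of a finite union is the maximum of the dimensions. A semialgebraic subset of $\mathbb R^d$ of dimension $d$ has nonempty interior.

**(F3)** Given $M,n,t$, unrolling the computation effectively yields a pure formula in $(c,x)$ saying that $M_c$ accepts $x\in K^n$ within $t$ steps. The formula does not depend on $K$. The same holds for rejection and for the graph of the output. It also holds with an oracle, given formulas for the relevant slices of the oracle; the result is pure if those formulas are.

**(F4)** Over every real closed field $K$, the problem $F$ is $\mathrm{NP}_K$-complete. It has a verifier that uses only $0,1$ and does not depend on $K$. Hence its $n$-th slice has a pure definition computable from $n$.

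**(F5)** For every $D\subseteq\mathbb N$, a real machine can test $n\in D$ in time polynomial in $n$, by extracting digits of the constant $\sum_{r\in D}4^{-r}$.

## 3. Proof of Theorem 1

### Passing to free coordinates

**Lemma 5.** Let $S_1\supseteq S_2\supseteq\cdots$ be nonempty semialgebraic subsets of $\mathbb R^k$, and let $d=\min_n\dim S_n$. There is a semialgebraic map $\varphi:(0,1)^d\to\mathbb R^k$ such that every set $U_n=\varphi^{-1}(S_n)$ has nonempty interior. If all $S_n$ have pure definitions, then $\varphi$ can be chosen to have one.

*Proof.* Choose $N$ with $\dim S_N=d$, and decompose $S_N$ into finitely many cells. For each $n\ge N$ we have $\dim S_n=d$, so some cell meets $S_n$ in dimension $d$. One cell $C$ does so for infinitely many $n$, and hence, by nesting, for all $n$.

Then $\dim C=d$. Let $\varphi:(0,1)^d\to C$ be the homeomorphism from (F2). Each $U_n$ has dimension $d$, and so has nonempty interior. ∎

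When $d=0$, the cube is a single point, which is its own interior.

If the $S_n$ have pure definitions, compactness shows that $d$ is the largest transcendence degree over $\mathbb Q$ of a tuple satisfying all these definitions in a real closed field. This is the link with [18], although the proofs do not need it.

### Simulating the dependent coordinates

**Lemma 6.** Let $\varphi:(0,1)^d\to\mathbb R^k$ be semialgebraic, and let $M$ be a decision program with $k$ slots. There is a machine that, given $u\in(0,1)^d$ and $x$, returns the answer of $M_{\varphi(u)}$ on $x$. Its running time is polynomial in $|x|$ and the length of that computation.

If $\varphi$ has a pure definition, the machine uses only the constants $0,1$ and works over every real closed field.

*Proof.* By storing numerators and denominators separately, we may assume that $M$ does not divide.

Fix a quantifier-free definition of the graph of the coordinate $\varphi_i$. Let $\mathcal F_i$ be the finite set of polynomials $f(u,Y)$ occurring in it. For each $u$, some $f(u,Y)$ with $f\in\mathcal F_i$ is a nonzero polynomial in $Y$ that vanishes at $\varphi_i(u)$. Otherwise all these polynomials would have constant sign near $\varphi_i(u)$, and the graph would contain a vertical interval.

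Fix an integer $e\ge2$ with $e\geq\sum_{f\in\mathcal F_i}\deg_Y f$ for all $i$. Given $u$, multiply those $f(u,Y)$, $f\in\mathcal F_i$, that are not the zero polynomial. Make the product monic, and multiply it by a power of $Y$ to reach degree $e$. In constant time this gives a monic polynomial $g_i$ of degree $e$ with $g_i(\varphi_i(u))=0$.

Represent each register of $M_{\varphi(u)}$ by a polynomial $h(Y_1,\dots,Y_k)$, of degree less than $e$ in each variable, such that the register holds $h(\varphi(u))$. Inputs are represented by constant polynomials, and the $i$-th machine constant by $Y_i$. Perform ring operations on these polynomials modulo $g_1(Y_1),\dots,g_k(Y_k)$. Each takes a bounded number of real operations and gives a correct representative.

It remains to simulate tests. The conditions $h(\varphi(u))>0$ and $h(\varphi(u))=0$ are fixed formulas in $d+e^k$ variables, namely $u$ and the coefficients of $h$. By (F1) they can be evaluated in constant time.

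If $\varphi$ has a pure definition, all formulas used are pure, and the argument applies in any real closed field. ∎

### Generating points in nested open sets

**Lemma 7.** Let $U_1\supseteq U_2\supseteq\cdots$ be subsets of $(0,1)^d$ with nonempty interiors. There are a polynomial-time program $G$, a tuple $\xi\in\mathbb R^{2d+1}$, and closed cubes $Q(n)\subseteq U_n$ with rational vertices such that:

1. On input $1^n$, the machine $G_\xi$ outputs a point of $Q(n)$.
2. If $K$ is real closed and $\xi'\in K^{2d+1}$ realizes $\xi$ coordinatewise, then $G_{\xi'}$ outputs a point of $Q(n)$, interpreted in $K$.
3. If $U_n$ has a pure definition computable from $n$, then the coordinates of $\xi$ can be chosen computable.

*Proof.* The case $d=0$ is trivial, so let $d\ge1$. For a binary word $w$ of length $\ell$, let $[w]$ be the interval $[0.w,\ 0.w+2^{-\ell}]$.

*The constants.* Put $n_0=0$, $\ell_0=2$, and $w_{0,i}=01$ for $1\le i\le d$. For $j=1,2,\dots$, first set
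$$n_j=n_{j-1}+\ell_{j-1}.$$
Then choose binary words $w_{j,1},\dots,w_{j,d}$ of a common length $\ell_j$, each ending in $01$, such that
$$Q_j:=[w_{j,1}]\times\dots\times[w_{j,d}]\subseteq U_{n_j}.$$
This is possible because $U_{n_j}$ has nonempty interior. No bound on $\ell_j$ is required.

For $j\ge0$, define $\tau_j\in(0,1)^d$ by concatenating every second word:
$$\tau_{j,i}=0.\,w_{j,i}\,w_{j+2,i}\,w_{j+4,i}\cdots.$$
Each expansion has infinitely many zeros and infinitely many ones. So no $\tau_{j,i}$ is a dyadic rational, and $\tau_j$ lies in the interior of $Q_j$ for $j\ge1$.

For $n_{j-1}<n\le n_j$, put $s_n=j\bmod 2$ and $Q(n)=Q_j$. By nesting,
$$Q(n)\subseteq U_{n_j}\subseteq U_n.$$
The number $\sigma=0.s_1s_2\cdots$ is also not dyadic. Let $\xi=(\tau_0,\tau_1,\sigma)$.

*The program.* To *shift* a register $y$, let $b=0$ if $y<1/2$ and $b=1$ otherwise, replace $y$ by $2y-b$, and return $b$. This deletes the first binary digit of $y$. On input $1^n$, the program does the following.

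1. Set $a^0\leftarrow\tau_0$, $a^1\leftarrow\tau_1$, $z\leftarrow\sigma$.
2. Repeat $n$ times: shift $z$, obtaining a bit $b$, and then shift every coordinate of $a^{1-b}$.
3. Output $a^b$, where $b$ is the last bit obtained from $z$.

This uses $O(dn)$ arithmetic operations and tests.

*Correctness.* We claim that for every $j\ge1$, after $n_{j-1}$ rounds,
$$a^{j\bmod2}=\tau_j,\qquad a^{(j-1)\bmod2}=\tau_{j-1}.\tag{$*$}$$
For $j=1$ this is the initialization. Suppose it holds for $j$. In each of the next $\ell_{j-1}$ rounds, the bit read from $z$ is $j\bmod2$. So $a^{j\bmod2}$ remains equal to $\tau_j$, while the other vector loses exactly the words $w_{j-1,i}$ and becomes $\tau_{j+1}$. This proves $(*)$ for $j+1$.

The same reasoning shows that for $n_{j-1}<n\le n_j$ the output is $\tau_j\in Q(n)$. This proves assertion 1.

For assertion 2, suppose $\alpha\in K$ realizes a non-dyadic $y\in(0,1)$. Then $\alpha$ and $y$ lie on the same side of $1/2$, and the shift of $\alpha$ realizes the shift of $y$. By induction, the output of $G_{\xi'}$ realizes $\tau_j$. Since $\tau_j$ is interior to the rational cube $Q_j$, the output lies in that cube over $K$.

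For assertion 3, the inclusion $Q_j\subseteq U_{n_j}$ is decidable by (F1). The words can therefore be found by exhaustive search, so all digits of $\xi$ are computable. ∎

### Conclusion of the proof

Let $S_n$ be the set of all $c\in\mathbb R^k$ such that $M_c$ decides membership in $L$ of every $x$ with $|x|\le n$ within $t(|x|)$ steps. These sets are nested, and they are nonempty by hypothesis.

For any $c\in S_n$, the slice $L\cap\mathbb R^n$ is the set of inputs of size $n$ that $M_c$ accepts within $t(n)$ steps. So every slice of $L$ is semialgebraic by (F3). By (F1) and (F3), each $S_n$ is then semialgebraic.

Take $\varphi$ and $U_n$ from Lemma 5. On an input $x$ of size $n$, compute a point $u\in U_n$ by Lemma 7, and simulate $M_{\varphi(u)}$ on $x$ by Lemma 6. Since $\varphi(u)\in S_n$, the simulated computation is correct and takes at most $t(n)$ steps.

The total time is $(t(n)+n)^{O(1)}$. The only constants are $\xi$ and the finitely many parameters defining $\varphi$, and none depends on $n$. ∎

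## 4. Proof of Theorem 2

Assume $\mathrm P_{\mathbb R}\ne\mathrm{NP}_{\mathbb R}$, so that $F\notin\mathrm P_{\mathbb R}$. List the clocked oracle programs as $M^1,M^2,\dots$, with polynomial bounds $p_1,p_2,\dots$.

For $0\le m<n$ and $E\subseteq\{1,\dots,m\}$, let $\Psi(i,m,E,n)$ be the following statement.

> For every tuple $c$ there is an $x$ with $m<|x|\le n$ on which $M^i_c$, with oracle $F|E$, answers the question "$x\in F$?" incorrectly.

By (F3) and (F4), this is a pure sentence computable from $i,m,E,n$. If it holds for $n$, it holds for all larger $n$.

**Claim.** For all $i,m,E$ there is an $n$ for which $\Psi(i,m,E,n)$ holds.

Suppose not. Fix quantifier-free definitions of the first $m$ slices of $F$, and define an oracle-free program $M'$ as follows. It decides inputs of size at most $m$ by these definitions. On larger inputs it runs $M^i$, using the same definitions to answer the queries to $F|E$.

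This program runs in polynomial time. For every $n>m$, the failure of $\Psi(i,m,E,n)$ gives a tuple $c$ such that $M'_c$ decides $F$ on all inputs of size at most $n$. Theorem 1 gives $F\in\mathrm P_{\mathbb R}$, a contradiction. This proves the claim.

**The intervals.** By the claim and (F1), there is a computable function $\nu$ with $\nu(m)>m$ such that $\Psi(i,m,E,\nu(m))$ holds for all $i\le m$ and all $E\subseteq\{1,\dots,m\}$. Put
$$g(m)=\max\{\nu(m),\,p_1(\nu(m)),\dots,p_m(\nu(m))\}.$$
Fix a Turing machine that, given $1^m$, writes $1^{g(m)}$ on a blank output tape. Let $h(m)\ge g(m)$ be its running time. Define
$$m_0=0,\qquad m_j=h(m_{j-1}),\qquad I_j=\{m_{j-1}+1,\dots,m_j\}.$$

To find the interval containing $n$, compute $m_1,m_2,\dots$ by running this machine, and stop as soon as a run reaches $n$ steps. This takes at most $n$ runs of at most $n$ steps each, which proves property 1.

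**Suppose $X\setminus Y$ is infinite.** Assume that $M^i_c$ decides $L_X$ with oracle $L_Y$. Choose $j\in X\setminus Y$ with $m:=m_{j-1}\ge i$, and put
$$E=\bigcup\{I_r:r\in Y,\ r<j\}.$$

Consider inputs $x$ with $m<|x|\le\nu(m)$. Their sizes lie in $I_j$, and $j\in X$, so $L_X$ agrees with $F$ on them. Their queries have size at most $g(m)\le m_j$. Since $j\notin Y$, the oracle $L_Y$ agrees with $F|E$ on all such queries.

Hence $M^i_c$ with oracle $F|E$ decides $F$ on all these inputs. This contradicts $\Psi(i,m,E,\nu(m))$, so $L_X\not\le_TL_Y$. The sentences $\Psi$ are pure, so this conclusion holds over every real closed field.

**Suppose $X\setminus Y$ is finite.** Given $x$, find $j$ with $|x|\in I_j$. Reject if $j\notin X$, which is tested by (F5). If $j\in X\setminus Y$, decide $x\in F$ by one of finitely many fixed formulas. Otherwise ask whether $x\in L_Y$. Thus $L_X\le_TL_Y$, which completes property 2.

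Finally, $L_\emptyset=\emptyset$ and $L_{\mathbb N}=F$. So over every real closed field we have $L_{2\mathbb N}\not\le_T\emptyset$ and $F\not\le_TL_{2\mathbb N}$. A verifier for $L_{2\mathbb N}$ checks that the index of the interval containing $|x|$ is even, and then runs the verifier for $F$. ∎

## 5. Proof of Theorem 3

The implications $3\Rightarrow2\Rightarrow1$ are immediate.

Assume 1, and let a clocked program $M$ with suitable constants decide $F$ over a real closed field $K$. Let $\theta_n(c)$ say that $M_c$ decides $F$ correctly on all inputs of size at most $n$. This is a pure formula computable from $n$. The sentence $\exists c\,\theta_n(c)$ holds in $K$, and hence in $\mathbb R$. So the formulas $\theta_n$ define nested nonempty sets $S_n\subseteq\mathbb R^k$.

Lemma 5 gives a map $\varphi$ with a pure definition. With this one definition fixed, $U_n=\varphi^{-1}(S_n)$ has a pure definition computable from $n$. Lemma 7 then gives a computable tuple $\xi$ and rational cubes $Q(n)$.

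Let $K'$ be a real closed field containing a tuple $\xi'$ that realizes $\xi$. The pure sentence
$$\forall u\in Q(n):\ \theta_n(\varphi(u))$$
holds in $\mathbb R$, and hence in $K'$.

On an input $x$ of size $n$ over $K'$, run $G_{\xi'}$ to obtain $u\in Q(n)$. Then simulate $M_{\varphi(u)}$ on $x$ by Lemma 6. This decides $F$ over $K'$ in polynomial time, so $\mathrm P_{K'}=\mathrm{NP}_{K'}$. ∎

The construction used only that the slices of $F$ have computable pure definitions. So any such problem, for example linear or semidefinite feasibility, is in $\mathrm P_{\mathbb R}$ as soon as it is in P over some real closed field. Computable constants then suffice.

## 6. Proof of Theorem 4

An *ideal* is a family of subsets of $\mathbb N$ closed under subsets and finite unions. We regard it as a subset of the Cantor space $2^{\mathbb N}$. The following lemma is a case of a theorem of Jalali-Naini and Talagrand [9, 17]. We include the short proof.

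**Lemma 8.** Let $\mathcal I$ be an analytic ideal that contains all finite sets but not $\mathbb N$. There are disjoint nonempty finite intervals $H_1,H_2,\dots$ such that no member of $\mathcal I$ contains infinitely many of them.

*Proof.* Analytic sets have the Baire property [10]. If $\mathcal I$ were not meager, it would be comeager in a basic open set. It is invariant under finite changes, so it would then be comeager. Complementation is a homeomorphism, so some set and its complement would both lie in $\mathcal I$. This is impossible because $\mathbb N\notin\mathcal I$.

Hence $\mathcal I\subseteq\bigcup_rZ_r$ for an increasing sequence of closed nowhere dense sets $Z_r$. Choose consecutive nonempty finite intervals $H_r$ and sets $P_r\subseteq H_r$ such that $D\cap H_r=P_r$ implies $D\notin Z_r$. To do so, go through the finitely many possible patterns below $\min H_r$, each time extending the pattern on $H_r$ so as to avoid $Z_r$.

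Suppose a member of $\mathcal I$ contains infinitely many $H_r$. The union of the corresponding $P_r$ is then in $\mathcal I$. It lies outside infinitely many $Z_r$, and hence outside all of them. This is a contradiction. ∎

Now let $A,B$ be as in Theorem 4, and put
$$\mathcal I=\{D\subseteq\mathbb N: A|D\le B\}.$$
By (F5), this is an ideal. It contains the finite sets because $A$ is decidable in bounded time. It omits $\mathbb N$ because $A\not\le B$.

For a clocked program $M$ with $k$ slots, let $W_{M,n}\subseteq\mathbb R^k$ be the set of $c$ such that $M_c$ correctly reduces $A$ to $B$ on all inputs of size $n$. The slices of $A$ and $B$ are semialgebraic, so $W_{M,n}$ is semialgebraic. By (F5),
$$D\in\mathcal I\iff\exists M\ \exists c\ \forall n\in D:\ c\in W_{M,n}.$$
So $\mathcal I$ is a countable union of projections of Borel sets, and is therefore analytic. Take intervals $H_r$ from Lemma 8.

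**The construction.** Let $T(m)\ge m$ bound the time needed to decide $A$ on inputs of size at most $m$. Put $m_0=0$. Given $m_{j-1}$, let $J_j$ be one of the intervals $H_r$ with $\min J_j>T(m_{j-1})$, and put
$$m_j=2^{\max J_j},\qquad I_j=\{m_{j-1}+1,\dots,m_j\}\supseteq J_j.$$
For $X\subseteq\mathbb N$, let $I_X=\bigcup_{j\in X}I_j$ and
$$C_X=\{(0,y):y\in B\}\cup\{(1,y):y\in A|I_X\}.$$
By (F5), we have $B\le C_X\le A$. If $X\setminus Y$ is finite, then $C_X\le C_Y$, since the finitely many missing slices of $A$ can be decided directly.

**The converse.** Suppose that $X\setminus Y$ is infinite and that a reduction with polynomial bound $p$ witnesses $C_X\le C_Y$. Put
$$D=\bigcup\{J_j: j\in X\setminus Y,\ p(\max J_j+1)\le m_j\}.$$
The inequality holds for all large $j$. So $D$ contains infinitely many $H_r$, and $D\notin\mathcal I$. We obtain a contradiction by reducing $A|D$ to $B$.

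By (F5), the machine can test membership in $D$, in $I_Y$, and in $\{m_1,m_2,\dots\}$. If $|x|\notin D$, the answer is no. Otherwise $|x|\in J_j$ for one of the indices $j$ above, and the machine finds $m_{j-1}$ by scanning the integers below $|x|$.

We have $x\in A$ exactly when $(1,x)\in C_X$, so run the assumed reduction on $(1,x)$. Each resulting question about $C_Y$ has size at most $m_j$, and is handled as follows.

- A question $(0,y)$ is passed to $B$.
- A question $(1,y)$ with $|y|>m_{j-1}$ has answer no, since $|y|\in I_j$ and $j\notin Y$.
- A question $(1,y)$ with $|y|\le m_{j-1}$ is answered by testing $|y|\in I_Y$ and deciding $y\in A$. The latter takes at most $T(m_{j-1})<|x|$ steps.
- Any other question has answer no.

In the many-one case, a known answer is replaced by a fixed member or non-member of $B$. This is a polynomial-time reduction, so $D\in\mathcal I$, a contradiction. ∎

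## 7. Two limits of the method

**Deciding versus outputting.** Ziegler and Koolen [18] show that outputting a tuple can require more real information than recognizing it. That distinction is essential here: Lemma 6 cannot be replaced by a procedure that outputs a point of $S_n$.

For example, take
$$S_n=\{(a,b):a^4+b^4=1,\ 0<a<1/n\}.$$
On the inputs $1^n$, a machine outputs only elements of the field generated by its constants. By Faltings' theorem for finitely generated fields of characteristic zero [8], a curve of genus at least two has only finitely many points over such a field. This curve has genus three, and the nested sets $S_n$ have empty intersection. So no machine outputs a point of $S_n$ for every $n$, whatever its running time.

**The remaining transfer implication.** Let $\mathbb A$ be the field of real algebraic numbers.

**Proposition 9.** Suppose that for every oracle $O\subseteq\{0,1\}^*$, the equality $\mathrm P^O_{\mathbb R}=\mathrm{NP}^O_{\mathbb R}$ implies $\mathrm P^O_{\mathbb A}=\mathrm{NP}^O_{\mathbb A}$. Then $\mathrm P_{\mathbb R}\ne\mathrm{NP}_{\mathbb R}$.

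*Proof.* There are countably many clocked oracle machines over $\mathbb A$. We diagonalize against them as Baker, Gill and Solovay do [1], starting from $O=\emptyset$.

For each machine in turn, choose $n$ larger than all lengths chosen or queried so far, such that $2^n$ exceeds the machine's time bound at $n$. Run it on $1^n$ with the current oracle. If it rejects, add to $O$ one binary word of length $n$ that it did not query. Then
$$\{1^n:O\cap\{0,1\}^n\ne\emptyset\}\in\mathrm{NP}^O_{\mathbb A}\setminus\mathrm P^O_{\mathbb A}.$$
By hypothesis, $\mathrm P^O_{\mathbb R}\ne\mathrm{NP}^O_{\mathbb R}$.

The oracle $O$ has at most one word of each length. So its words up to length $n$ can be stored in the first $O(n^2)$ digits of one real constant, and $O\in\mathrm P_{\mathbb R}$. Therefore $\mathrm P_{\mathbb R}=\mathrm P^O_{\mathbb R}\ne\mathrm{NP}^O_{\mathbb R}=\mathrm{NP}_{\mathbb R}$. ∎
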